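\documentclass[12pt,reqno]{amsart}
\usepackage{mathrsfs,amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sS}{\mathscr S}

\begin{document}

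\title{Ortho-additive maps on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $\sA$ is a unital $C^*$-algebra, and call $A,B\in\sA$ orthogonal when $A^*B=0$.
A map on $\sA$ is ortho-additive if it is additive on orthogonal pairs, and ortho-preserving if it sends orthogonal pairs to orthogonal pairs.
Ma and Shi described the ortho-additive bijections between von Neumann algebras that preserve orthogonality in both directions.
We drop bijectivity and one of the two directions, and we find exactly which unital $C^*$-algebras admit such a description: every ortho-additive ortho-preserving map $\varphi$ on $\sA$ has the form $\varphi(A)=\Phi(A)\varphi(I)$, with $\Phi$ the direct sum of a *-homomorphism and a conjugate *-homomorphism, if and only if $\sA$ has no projectionless quotient.
The same condition holds if and only if every ortho-additive map from $\sA$ into an abelian group is an additive function of $A$ plus an additive function of $A^*A$.
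We also answer the two questions raised by Ma and Shi.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonality carries a great deal of information about an operator algebra.
By Uhlhorn's theorem \cite{Uhl}, a bijection of the rank-one projections on a Hilbert space of dimension at least three that preserves orthogonality in both directions comes from a unitary or an anti-unitary.
Dye \cite{Dye} recovered the Jordan structure of a von Neumann algebra with no type $\mathrm I_2$ summand from the orthogonality of its projections.
For maps defined on the whole algebra, the relation $A^*B=0$ has mostly been studied in the linear category.
Linear preservers of this relation are treated in \cite{LTW} for von Neumann algebras and in \cite{LCLW} for $AW^*$-algebras, and Gardella and Thiel \cite[Theorem 2.2]{GT1} characterized the bounded linear ones between arbitrary $C^*$-algebras by the identity $\varphi(B^*A)^*\varphi(C)=\varphi(A)^*\varphi(BC)$.
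A separate line of work concerns maps that are additive only on orthogonal pairs.
On an inner product space of dimension at least two, such a map is the sum of an additive map and an additive function of $\|x\|^2$; see \cite{BR,GS,Rat}.
Ili\v sevi\'c, Turn\v sek and Yang \cite{ITY} obtained analogues for Hilbert modules over algebras of compact operators and for $\sB(\sH_1,\sH_2)$.
For maps into uniquely $2$-divisible groups, they also found a decomposition into an additive and a quadratic part on the orthogonal sum of two isomorphic Hilbert modules.

Let $\sA$ be a unital $C^*$-algebra, and write $A\perp B$ for $A^*B=0$.
Following Ma and Shi \cite{MS}, we call a map $\varphi$ on $\sA$ ortho-additive if $A\perp B$ implies $\varphi(A+B)=\varphi(A)+\varphi(B)$, and ortho-preserving if $A\perp B$ implies $\varphi(A)\perp\varphi(B)$.
An ortho-isomorphism is an ortho-preserving bijection with ortho-preserving inverse.
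The main result of \cite{MS}, Theorem 1.2 there, concerns an ortho-additive ortho-isomorphism $\varphi\colon\sM\to\sN$ between von Neumann algebras, where $\sM$ has no type $\mathrm I_1$ summand.
It says that $\varphi(A)=\Phi(A)\varphi(I)$, where $\Phi$ is the direct sum of a *-isomorphism and a conjugate *-isomorphism.
The proof passes to projection lattices and applies Dye's theorem, so it needs range projections, bijectivity, and preservation in both directions.
Ma and Shi ask what happens for UHF algebras \cite[Question 1.4]{MS}.

We show that none of these three ingredients is needed for a structure theorem.
A nonzero unital $C^*$-algebra is called projectionless if its only projections are $0$ and $I$; thus $\mathbb C$ is projectionless.
The condition that matters is that $\sA$ has no projectionless quotient.
It is satisfied by von Neumann algebras with no type $\mathrm I_1$ summand, by $M_n(\sB)$ for any unital $\sB$ and $n\geqslant2$, by unital $C^*$-algebras of real rank zero without characters, and by all simple unital $C^*$-algebras with a nontrivial projection.
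Our starting point is that ortho-additivity by itself already determines the form of a map (see Theorem~\ref{thm additive}).

\begin{theorem}\label{main1}
Suppose $\sA$ is a unital $C^*$-algebra with no projectionless quotient, $G$ is an abelian group, and $f\colon\sA\to G$ is ortho-additive.
Then there are additive maps $\alpha,\beta\colon\sA\to G$ such that
\[
 f(A)=\alpha(A)+\beta(A^*A)\quad\text{for all } A\in\sA.
\]
\end{theorem}

Every map of this form is ortho-additive.
For an ortho-preserving map the quadratic term disappears, and we arrive at our main result (see Theorem~\ref{thm main}).
It assumes no injectivity, surjectivity or continuity.

\begin{theorem}\label{main2}
For a unital $C^*$-algebra $\sA$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sA$ has no projectionless quotient.
\item[(ii)] Every ortho-additive ortho-preserving map $\varphi$ from $\sA$ into a von Neumann algebra $\sN$ satisfies
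\[
 \varphi(A)=\Phi(A)\varphi(I)\quad\text{for all } A\in\sA,
\]
where $\Phi\colon\sA\to\sN$ is the direct sum of a *-homomorphism and a conjugate *-homomorphism.
\end{enumerate}
\end{theorem}

Maps into a $C^*$-algebra are covered by representing the target faithfully on a Hilbert space.
Both theorems come from statements valid for every unital $C^*$-algebra, in which the anomalous part of a map factors through a quotient.
Let $\sJ(\sA)$ be the intersection of all closed ideals $\sI$ such that $\sA/\sI$ is projectionless, with $\sJ(\sA)=\sA$ if there are none.
For ortho-isomorphisms it is enough that this ideal be essential (see Theorem~\ref{thm iso}).

\begin{theorem}\label{main3}
Suppose $\sA$ and $\sB$ are unital $C^*$-algebras and $\sJ(\sA)$ is essential in $\sA$.
If $\varphi\colon\sA\to\sB$ is an ortho-additive ortho-isomorphism, then $\varphi(I)$ is invertible, and $A\mapsto\varphi(A)\varphi(I)^{-1}$ is the direct sum of a *-isomorphism and a conjugate *-isomorphism.
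\end{theorem}

The hypothesis holds for every unital $C^*$-algebra of real rank zero with no abelian direct summand.
Hence Theorem~\ref{main3} contains \cite[Theorem 1.2]{MS} and answers the question on UHF algebras.
It also holds for every prime unital $C^*$-algebra with a nontrivial projection, such as the Toeplitz algebra.

The counterexamples in \cite{MS} are abelian.
The next example shows that the real obstruction is a lack of projections.
It applies, for instance, to the Jiang--Su algebra \cite{JS}, which is simple and infinite-dimensional.

\begin{example}\label{eg projectionless}
Let $\sB$ be projectionless.
Put $m(B)=\|B^{-1}\|^{-1}$ if $B\in\sB$ is invertible and $m(B)=0$ otherwise, and define
\[
 \kappa\colon\sB\to\sB,\quad \kappa(B)=(1+m(B)^2)B.
\]
The function $m$ is continuous, and $m(rB)=rm(B)$ for $r>0$.
If $s$ denotes the inverse of $r\mapsto r+r^3$, then $C\mapsto(1+s(m(C))^2)^{-1}C$ is the inverse of $\kappa$.
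Thus $\kappa$ is a homeomorphism, and it is evidently an ortho-isomorphism.

Let $A,B$ be nonzero and orthogonal.
Then neither is invertible.
If $A+B$ were invertible, then $P=A(A+B)^{-1}$ and $I-P=B(A+B)^{-1}$ would be nonzero with $P^*(I-P)=0$, so $P$ would be a nontrivial projection.
Hence $\kappa$ fixes $A$, $B$ and $A+B$, and $\kappa$ is ortho-additive.
However, $\kappa(nI)=(n+n^3)I$ for all integers $n$.
So $\kappa$ is not additive, and it does not even have the form given in Theorem~\ref{main1}.
\end{example}

The hypothesis of Theorem~\ref{main3} is necessary if $\sA$ is prime or has real rank zero (Corollary~\ref{cor sharp}).
We do not settle its necessity in general.

\begin{question}
Is there a unital $C^*$-algebra $\sA$ such that $\sJ(\sA)$ is not essential, but every ortho-additive ortho-isomorphism defined on $\sA$ is additive?
\end{question}

Section~\ref{sec pre} collects the facts about ideals that we need.
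Section~\ref{sec additive} treats ortho-additive maps by means of their third differences.
The main difficulty there is that projections in a quotient need not lift, while the absence of continuity prevents us from passing to closures of ideals.
In Section~\ref{sec preserving} we prove Theorems~\ref{main2} and~\ref{main3}.

\section{Preliminaries}\label{sec pre}

From now on $\sA$ is a nonzero unital $C^*$-algebra.
Ideals are two-sided, and they are not assumed to be closed.
In the phrase ``projectionless quotient'', the quotient is by a closed ideal.
An ideal $\sI$ is \emph{essential} if $\sI A=0$ implies $A=0$, and $\sA$ is \emph{prime} if all its nonzero ideals are essential.
We write $P\preceq Q$ if the projection $P$ is Murray--von Neumann equivalent to a subprojection of $Q$.
We often use the fact that $\sA$ is spanned by its unitaries.

\begin{definition}[{\cite{MS}}]
Let $G$ be an abelian group and $\sB$ a $C^*$-algebra.
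\begin{enumerate}
\item[(i)] $f\colon\sA\to G$ is \emph{ortho-additive} if $f(A+B)=f(A)+f(B)$ whenever $A^*B=0$.
\item[(ii)] $\varphi\colon\sA\to\sB$ is \emph{ortho-preserving} if $\varphi(A)^*\varphi(B)=0$ whenever $A^*B=0$.
\item[(iii)] A bijection $\varphi\colon\sA\to\sB$ is an \emph{ortho-isomorphism} if $\varphi$ and $\varphi^{-1}$ are ortho-preserving.
\end{enumerate}
\end{definition}

An ortho-additive map vanishes at $0$.
We abbreviate $\sJ(\sA)$ to $\sJ$, and begin with the examples mentioned in the introduction.
Recall from \cite{BP} that $\sA$ has real rank zero if and only if its self-adjoint elements are limits of self-adjoint elements with finite spectrum, and that every nonzero closed ideal then contains a nonzero projection.

\begin{lemma}\label{lem examples}
\leavevmode
\begin{enumerate}
\item[(i)] If $I$ is a finite sum of projections $P_j$ with $P_j\preceq I-P_j$, then $\sJ=\sA$.
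\item[(ii)] If $\sA$ is prime and not projectionless, then $\sJ$ is essential.
\item[(iii)] Let $\sA$ have real rank zero. If $\sA$ has no character, then $\sJ=\sA$. If $\sA$ has no nonzero abelian direct summand, then $\sJ$ is essential.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In a projectionless quotient, $P_j\preceq I-P_j$ forces the image of every $P_j$ to be $0$, which is impossible.

(ii) A nontrivial projection $P$ in a prime algebra is not central, and $PA-AP\in\sJ$ for all $A$. Hence $\sJ\neq0$.

(iii) Real rank zero passes to quotients, so every projectionless quotient is $\mathbb C$.
This gives the first claim and shows that $\sA/\sJ$ is abelian.
The closed ideal $\sK=\{A:\sJ A=0\}$ meets $\sJ$ trivially, so it is abelian.
If $\sK\ne0$, choose a nonzero projection $P\in\sK$.
Then $PA=P(PA)=PAP$ for all $A$.
Hence $P$ is central and $\sA P$ is an abelian direct summand.
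\end{proof}

Part (i) applies to $M_n(\sB)$ for $n\geqslant 2$.
By type decomposition it also applies to von Neumann algebras with no type $\mathrm I_1$ summand; see the proof of \cite[Theorem 3.5]{MS}.

The next lemma is a $C^*$-algebraic form of Pierce's decomposition of a ring over its central idempotents \cite{Pie}.

\begin{lemma}\label{lem central}
If $\sI$ is a closed ideal and every projection in $\sA/\sI$ is central, then $\sJ\subseteq\sI$.
\end{lemma}

\begin{proof}
We may assume that $\sB=\sA/\sI$ is nonzero.
Let $\rho$ be an irreducible representation of $\sB$.
The projections $Z\in\ker\rho$ are central and form an upward directed set.
Let $\sK\subseteq\ker\rho$ be the closure of the union of the ideals $\sB Z$.
Then $\|B+\sK\|=\inf_Z\|B(I-Z)\|$ for $B\in\sB$.
It follows that any projection in $\sB/\sK$ has a self-adjoint lift $H$ with $\|H^2-H\|<1/4$, and so, by functional calculus, it lifts to a projection $P\in\sB$.
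Since $P$ is central, $P$ or $I-P$ lies in $\ker\rho$, and hence in $\sK$.
Thus $\sB/\sK$ is projectionless, and the image of $\sJ$ in $\sB$ lies in $\ker\rho$.
As $\rho$ is arbitrary, this image is zero.
\end{proof}

For a closed ideal $\sI$, let $\sI_0$ be the ideal of $\sA$ generated algebraically by
\[
 \mathscr F(\sI)=\{F\geqslant0: F=FB\text{ for some positive }B\in\sI\}.
\]
This is the Pedersen ideal of $\sI$ \cite[Section 5.6]{Ped}.
It increases with $\sI$, and $\sA_0=\sA$.
We include a proof of the standard properties that we use.

\begin{lemma}\label{lem Pedersen}
Let $\sI$ be a closed ideal of $\sA$.
\begin{enumerate}
\item[(i)] $\sI_0$ is self-adjoint and dense in $\sI$, and it is contained in every ideal $\sK$ with $\sI\subseteq\overline{\sK}$.
\item[(ii)] Each element of $\sI_0$ is a finite sum of elements $Z\in\sI_0$ for which there is a positive $E\in\sI_0$ with $EZ=Z$. In particular, it is a finite sum of products of two elements of $\sI_0$.
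\end{enumerate}
\end{lemma}

\begin{proof}
Self-adjointness is clear.
Density holds because $(B-\varepsilon I)_+\in\mathscr F(\sI)$ for positive $B\in\sI$ and $\varepsilon>0$.
Let $F=FB$ be as in the definition of $\mathscr F(\sI)$, and choose $K\in\sK$ with $\|B-K\|<1$.
Then $F=FK(I-B+K)^{-1}\in\sK$, which proves (i).
Moreover, $E_1=(2B-I)_+$ belongs to $\mathscr F(\sI)$ and $E_1F=F$.
Every element of $\sI_0$ is a sum of elements $Z=UFA$ with $U$ unitary, $F\in\mathscr F(\sI)$ and $A\in\sA$.
For such $Z$ we take $E=UE_1U^*$.
\end{proof}

Let $\sS$ be the set of all elements $S=u(H)Av(H)$, where $A\in\sA$, $H=H^*\in\sA$, and $u,v$ are real continuous functions on the spectrum of $H$ with disjoint closed supports.
Given such an $S$, choose real continuous functions $k,l$ with disjoint closed supports that equal $1$ on neighborhoods of the supports of $u$ and $v$, respectively.
The self-adjoint elements $K=k(H)$ and $L=l(H)$ satisfy
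\begin{equation}\label{equ KL}
 KS=S=SL,\quad KL=LK=0,\quad S^2=0.
\end{equation}
For related results on generating $C^*$-algebras as rings, see \cite{GT3}.

\begin{lemma}\label{lem square-zero}
The subring of $\sA$ generated by $\sS$ contains $\sJ_0$.
\end{lemma}

\begin{proof}
Denote this subring by $\sK$.
With the notation above, for $B\in\sA$ we have
\[
 SB=u(H)\big(Av(H)B\big)(1-k)(H)+S\cdot l(H)Bk(H)\in\sK.
\]
If $U$ is unitary, then $USU^*\in\sS$, and so $USB=(USU^*)(UB)\in\sK$.
Hence $\sK$ is an ideal.

Let $\rho$ be an irreducible representation of $\sA$ that vanishes on $\sK$.
Suppose that the spectrum of $\rho(H)$ has two points for some self-adjoint $H$.
Then there are $u,v$ with disjoint supports such that $u(\rho(H))$ and $v(\rho(H))$ are nonzero.
But $u(\rho(H))\rho(\sA)v(\rho(H))=0$, contrary to irreducibility.
So $\rho$ is a character and vanishes on $\sJ$.
Therefore $\sJ\subseteq\overline{\sK}$, and Lemma~\ref{lem Pedersen}(i) applies.
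\end{proof}

A \emph{*-ring homomorphism} is an additive multiplicative map that preserves adjoints.
The last lemma of this section is well known; the argument is that of \cite[Lemma 2.6]{MS}.

\begin{lemma}\label{lem ring}
A *-ring homomorphism $\Phi$ from $\sA$ into a $C^*$-algebra $\sB$ is contractive and is the direct sum of a *-homomorphism and a conjugate *-homomorphism.
If $\Phi$ is bijective, it is the direct sum of a *-isomorphism and a conjugate *-isomorphism.
\end{lemma}

\begin{proof}
The map $\Phi$ is $\mathbb Q$-linear and preserves order, so $\Phi(A)^*\Phi(A)\leqslant r\Phi(I)$ for rational $r\geqslant\|A\|^2$.
Hence $\Phi$ is contractive and real-linear.
The elements $Q_\pm=\frac12(\Phi(I)\mp i\Phi(iI))$ are orthogonal projections with sum $\Phi(I)$ that commute with $\Phi(\sA)$, and $Q_\pm\Phi(iA)=\pm iQ_\pm\Phi(A)$.
Thus $\Phi=Q_+\Phi+Q_-\Phi$ is the required decomposition.
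If $\Phi$ is bijective, then $Q_\pm$ and $\Phi^{-1}(Q_\pm)$ are central projections, and $\Phi$ maps $\sA\Phi^{-1}(Q_\pm)$ onto $\sB Q_\pm$.
\end{proof}

\section{Ortho-additive maps}\label{sec additive}

Let $\sD$ be a unital *-algebra, $G$ an abelian group, and $f\colon\sD\to G$ a map with $f(0)=0$.
Write $\Delta_Xf(Y)=f(X+Y)-f(Y)$, and put
\begin{align*}
 d(X,Y)&=\Delta_X\Delta_Yf(0)=f(X+Y)-f(X)-f(Y),\\
 t(X,Y,Z)&=\Delta_X\Delta_Y\Delta_Zf(0)=d(X+Y,Z)-d(X,Z)-d(Y,Z).
\end{align*}
Both $d$ and $t$ are symmetric in their arguments.
Let
\[
 \sL=\{Z\in\sD: t(X,Y,Z)=0\text{ for all }X,Y\in\sD\}.
\]
Thus $Z\in\sL$ means that $d(\cdot,Z)$ is additive.
By the symmetry of $t$, it also gives $d(X,Y-Z)=d(X,Y)-d(X,Z)$ for all $X,Y$.
Hence $\sL$ is an additive subgroup of $\sD$, and $d$ is biadditive on $\sD\times\sL$.

We call an ideal $\sK$ of $\sD$ \emph{$f$-regular} if $\sK\subseteq\sL$ and
\begin{equation}\label{equ regular}
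 d(CX,Z)=d(X,C^*Z)\quad\text{for all }C,X\in\sD,\ Z\in\sK.
\end{equation}
Sums of $f$-regular ideals are $f$-regular, so there is a largest one.

The following lemma produces regular ideals from projections.
Its hypothesis expresses the orthogonality between the graphs of $T$ and $-T^*$.
Graphs are used in \cite[Lemmas 2.5 and 3.2]{MS} for range-contractive maps, and graphs of isometries are used in \cite[Section 2]{ITY}.
Here $P$ and $I-P$ need not have equivalent subprojections, and $G$ may have torsion.

\begin{lemma}\label{lem key}
Suppose $I+TT^*$ is invertible for every $T\in\sD$.
Let $P\in\sD$ be a projection and $Q=I-P$.
Assume that
\begin{equation}\label{equ graph}
 f(X+TX+Y-T^*Y)=f(X+TX)+f(Y-T^*Y)
\end{equation}
for all $X\in P\sD$, $Y\in Q\sD$ and $T\in Q\sD P$.
Then $P\sD Q$ is contained in an $f$-regular ideal.
\end{lemma}

\begin{proof}
Let $\sK$ consist of the finite sums of elements $PAQB$ and $QAPB$ with $A,B\in\sD$.
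The identity
\[
 CPAQB=P(CPA)QB+QCP(AQB)
\]
and its counterpart with $P,Q$ interchanged show that $\sK$ is an ideal.
We prove that it is $f$-regular.
Note that the hypothesis is symmetric in $P$ and $Q$, as one sees by replacing $T$ with $-T^*$.

\textbf{Step I.} Identities for $d$.

Taking $T=0$ in \eqref{equ graph} gives $f(A)=f(PA)+f(QA)$ for all $A\in\sD$.
Consequently, for $A\in\sD$, $X\in P\sD$ and $Y\in Q\sD$,
\begin{equation}\label{equ cut}
 d(A,X)=d(PA,X),\qquad d(A,Y)=d(QA,Y).
\end{equation}
Splitting each term of \eqref{equ graph} in the same way, we get
\[
 f(X-T^*Y)+f(TX+Y)=f(X)+f(TX)+f(Y)+f(-T^*Y),
\]
that is, $d(X,-T^*Y)+d(TX,Y)=0$.
Replacing $Y$ with $-Y$, or $(X,T)$ with $(-X,-T)$, yields respectively
\begin{equation}\label{equ flip}
 d(X,T^*Y)=-d(TX,-Y),\qquad d(Y,TX)=-d(T^*Y,-X).
\end{equation}
For $C\in P\sD P$, two applications of the first identity give
\begin{equation}\label{equ corner}
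 d(CX,T^*Y)=-d(TCX,-Y)=d(X,C^*T^*Y).
\end{equation}

\textbf{Step II.} $\sK\subseteq\sL$.

Fix $T\in Q\sD P$ and $Y\in Q\sD$, and put $Z=T^*Y$ and $H=T^*T$.
For $X,X'\in P\sD$, the two identities in \eqref{equ flip} and the symmetry of $t$ give
\begin{align*}
 t(X,X',Z)&=-t(TX,TX',-Y)=-t(TX',-Y,TX)\\
 &=t(HX',-Z,-X)=t(HX',-X,-Z).
\end{align*}
Apply this formula once more, with $(HX',-X,-Y)$ in place of $(X,X',Y)$, and then use \eqref{equ corner} with $C=-H$.
The result is
\[
 t(X,X',Z)=t(-HX,-HX',Z)=t(X,X',-HZ).
\]
By \eqref{equ cut}, the outer terms agree for all $X,X'\in\sD$.
In other words,
\[
 \Delta_X\Delta_{X'}f(Z)=\Delta_X\Delta_{X'}f(-HZ).
\]
Put $W=Z+HZ$ and $h=\Delta_Wf$.
Then $\Delta_X\Delta_{X'}h(-HZ)=0$ for all $X,X'$, which says that $X\mapsto h(X-HZ)-h(-HZ)$ is additive.
Hence $h$ is the sum of an additive map and a constant, and $t(X,X',W)=\Delta_X\Delta_{X'}h(0)=0$.
We have shown that
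\[
 W=T^*(I+TT^*)Y\in\sL.
\]
Since $I+TT^*$ is invertible and commutes with $Q$, we may replace $Y$ with $(I+TT^*)^{-1}Y$ and obtain $T^*Y\in\sL$.
So every $PAQB$ lies in $\sL$.
By symmetry the same is true of $QAPB$, and $\sK\subseteq\sL$.

\textbf{Step III.} Proof of \eqref{equ regular}.

By Step II, $d$ is biadditive on $\sD\times\sK$.
By additivity and symmetry it suffices to treat $Z=T^*Y$ as above.
Let $C,X\in\sD$.
From \eqref{equ cut} and \eqref{equ corner},
\[
 d(CX,Z)=d(PCPX,Z)+d(PCQX,Z)=d(X,PC^*Z)+d(PCQX,Z).
\]
Put $T_1=QC^*P$.
Since $T_1Z=QC^*Z\in\sK$, it follows from \eqref{equ flip} and \eqref{equ cut} that
\[
 d(PCQX,Z)=d(Z,T_1^*QX)=-d(T_1Z,-QX)=d(X,QC^*Z).
\]
Adding the two terms gives $d(CX,Z)=d(X,C^*Z)$.
\end{proof}

The second lemma allows us to divide out a regular Pedersen ideal.

\begin{lemma}\label{lem divide}
Let $f\colon\sA\to G$ satisfy $f(0)=0$, and let $\sI$ be a closed ideal such that $\sI_0$ is $f$-regular.
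Then there are additive maps $\alpha,\beta\colon\sA\to G$ such that $A\mapsto f(A)-\alpha(A)-\beta(A^*A)$ is constant on each coset of $\sI_0$.
\end{lemma}

\begin{proof}
The map $\gamma(Z)=d(I,Z)$ is additive on $\sI_0$, and \eqref{equ regular} gives
\[
 d(A,Z)=\gamma(A^*Z)\quad\text{for all }A\in\sA,\ Z\in\sI_0.
\]
Since $d$ is symmetric, $\gamma(X^*Z)=\gamma(Z^*X)$ for $X,Z\in\sI_0$.
By Lemma~\ref{lem Pedersen}, $\gamma(W)=\gamma(W^*)$ for every $W\in\sI_0$.

Choose a linear map $e\colon\sA\to\sI_0$, not necessarily bounded, that is the identity on $\sI_0$.
Put $\beta(A)=\gamma(\frac12e(A))$ and $f_1(A)=f(A)-\beta(A^*A)$.
For $A\in\sA$ and $Z\in\sI_0$,
\[
 f_1(A+Z)-f_1(A)-f_1(Z)=\gamma(A^*Z)-\gamma(\tfrac12A^*Z)-\gamma(\tfrac12Z^*A)=0.
\]
Hence $\alpha=f_1\circ e$ is additive, and $f_1-\alpha$ is constant on each coset of $\sI_0$.
\end{proof}

We now combine the two lemmas.
The point is that a projection in $\sA/\sI$, which may fail to lift to $\sA$, always lifts to the *-algebra $\sA/\sI_0$, and that the orthogonality relations needed in Lemma~\ref{lem key} lift all the way to $\sA$.

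\begin{theorem}\label{thm additive}
Suppose $\sA$ is a unital $C^*$-algebra, $G$ is an abelian group, and $f\colon\sA\to G$ is ortho-additive.
Then
\[
 f(A)=\alpha(A)+\beta(A^*A)+g(A)\quad\text{for all }A\in\sA,
\]
where $\alpha,\beta\colon\sA\to G$ are additive, $g(0)=0$, and $g$ is constant on each coset of $\sJ_0$.
In particular, $g=0$ if $\sA$ has no projectionless quotient.
\end{theorem}

\begin{proof}
Let $\sK$ be the largest $f$-regular ideal and let $\sI$ be its closure.
By Lemma~\ref{lem Pedersen}(i), $\sI_0\subseteq\sK$, so $\sI_0$ is $f$-regular.
Lemma~\ref{lem divide} provides $\alpha$ and $\beta$ such that $g(A)=f(A)-\alpha(A)-\beta(A^*A)$ induces a map $\dot g$ on the *-algebra $\sD=\sA/\sI_0$.
It remains to show that $\sJ\subseteq\sI$, for then $\sJ_0\subseteq\sI_0$.

The map $g$ is ortho-additive.
The second differences of $f$ and $g$ differ by $\beta(X^*Y+Y^*X)$, which is biadditive and satisfies \eqref{equ regular} on all of $\sA$.
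Hence $f$ and $g$ have the same regular ideals.

Let $E$ be a projection in $\sA/\sI$, and lift it to $H\in\sA$ with $0\leqslant H\leqslant I$.
Choose a continuous function $p\colon[0,1]\to[0,1]$ that is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$, and put $P=p(H)$ and $Q=p(I-H)$.
Then $P$ and $Q$ lift $E$ and $I-E$, and $PQ=0$.
If $k\geqslant0$ is continuous, equals $1$ on $[\frac14,\frac34]$, and vanishes at $0$ and $1$, then $k(H)\in\sI$ and
\[
 0\leqslant I-P-Q=(I-P-Q)k(H).
\]
Thus $I-P-Q\in\sI_0$, and the images $\dot P,\dot Q$ of $P,Q$ in $\sD$ are projections with sum $I$.

Let $X\in P\sA$, $Y\in Q\sA$ and $T\in Q\sA P$.
Then $T^2=0$ and $X^*Y=0$, so
\[
 (X+TX)^*(Y-T^*Y)=X^*(I+T^*)(I-T^*)Y=0
\]
in $\sA$.
Since $g$ is ortho-additive, $\dot g$ satisfies \eqref{equ graph} for the projection $\dot P$.
The invertibility assumption of Lemma~\ref{lem key} passes from $\sA$ to $\sD$.
So $\dot P\sD\dot Q$ lies in a $\dot g$-regular ideal of $\sD$.
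The preimage of this ideal in $\sA$ is $g$-regular, hence $f$-regular, and therefore $P\sA Q\subseteq\sK\subseteq\sI$.
This means that $E(\sA/\sI)(I-E)=0$, so $E$ is central.
By Lemma~\ref{lem central}, $\sJ\subseteq\sI$.
\end{proof}

\begin{remark}\label{rem expansive}
Let $\mathcal R(A)$ denote the range projection of $A$.
In \cite[Question 3.8]{MS} it is asked whether an ortho-additive map $\Phi$ on a von Neumann algebra with no type $\mathrm I_1$ summand must satisfy $\Phi(A)=A\Phi(I)$ if $\mathcal R(A)\leqslant\mathcal R(\Phi(A))$ for all $A$.
The quadratic term in Theorem~\ref{thm additive} gives a negative answer.
On $M_2(\mathbb C)$, the map $\Phi(A)=\operatorname{Tr}(A^*A)I$ is ortho-additive and $\Phi(A)$ is invertible for $A\ne0$, but $\Phi$ is not additive.
\end{remark}

\section{Ortho-additive ortho-preserving maps}\label{sec preserving}

We first remove the quadratic term from an ortho-preserving map, then construct the homomorphism, and finally specialize to ortho-isomorphisms.

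\subsection{Additivity and the *-product}

\begin{lemma}\label{lem additive}
Let $\varphi$ be an ortho-additive ortho-preserving map from $\sA$ into a $C^*$-algebra.
Then $\varphi(A+Z)=\varphi(A)+\varphi(Z)$ for all $A\in\sA$ and $Z\in\sJ_0$.
\end{lemma}

\begin{proof}
Write $\varphi(A)=\alpha(A)+\beta(A^*A)+g(A)$ as in Theorem~\ref{thm additive}.
Then
\[
 \varphi(A+Z)-\varphi(A)-\varphi(Z)=\beta(A^*Z+Z^*A),
\]
so it suffices to prove that $\beta(W+W^*)=0$ for all $W\in\sJ_0$.

Let $S\in\sS$ and $X\in\sJ_0$.
Since $S^2=0$, we have $|S|S=0$, and hence $|S|X\perp SX$.
Put $D=\beta(X^*S^*SX)$.
As $g$ vanishes on $\sJ_0$, for every positive integer $n$ we obtain
\[
 0=\varphi(n|S|X)^*\varphi(nSX)=\big(n\alpha(|S|X)+n^2D\big)^*\big(n\alpha(SX)+n^2D\big).
\]
Dividing by $n^4$ and letting $n\to\infty$ gives $D^*D=0$.
Thus $\beta(X^*S^*SX)=0$ for all $X\in\sJ_0$.
Replacing $X$ with $X+Y$, we see that $\beta(W+W^*)=0$ on the ideal $\sK$ of finite sums of elements $W=X^*S^*SY$, where $X,Y\in\sJ_0$ and $S\in\sS$.

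For such $S$ and $X$ we have $(SX)^*(SX)\in\sK$, so $SX\in\overline{\sK}$.
By Lemma~\ref{lem square-zero}, $\overline{\sK}$ contains all products of two elements of $\sJ_0$.
Lemma~\ref{lem Pedersen} now gives first $\sJ\subseteq\overline{\sK}$ and then $\sJ_0\subseteq\sK$.
\end{proof}

For a bounded linear map $\varphi=\psi$, the identity in the next lemma is \cite[Theorem 2.2(2)]{GT1}, whose proof relies on continuity.
We use instead the algebraic device of moving a square-zero element satisfying \eqref{equ KL} across a bilinear map, which comes from the work of Gardella and Thiel on zero products \cite{GT2}.

\begin{lemma}\label{lem balanced}
Let $\varphi$ and $\psi$ be ortho-additive ortho-preserving maps from $\sA$ into the same $C^*$-algebra, and suppose that $A\perp B$ implies $\psi(A)\perp\varphi(B)$.
Then
\[
 \psi(CZ)^*\varphi(A)=\psi(Z)^*\varphi(C^*A)\quad\text{for all }A,C\in\sA,\ Z\in\sJ_0.
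\]
\end{lemma}

\begin{proof}
Define $b(Z,A)=\psi(Z)^*\varphi(A)$ on $\sJ_0\times\sA$.
It vanishes on orthogonal pairs and is additive in $Z$ by Lemma~\ref{lem additive}.
Suppose $Z=EZ$ for a positive $E\in\sJ_0$.
Then $Z\perp(I-E)A$, and $\varphi(A)=\varphi((I-E)A)+\varphi(EA)$ by Lemma~\ref{lem additive}.
Hence
\begin{equation}\label{equ local}
 b(Z,A)=b(Z,EA)\quad\text{for all }A\in\sA.
\end{equation}
The right side is additive in $A$.
By Lemma~\ref{lem Pedersen}(ii), $b$ is biadditive.

The elements $C$ such that $b(CZ,A)=b(Z,C^*A)$ for all $Z\in\sJ_0$ and $A\in\sA$ therefore form a subring of $\sA$.
Let $S\in\sS$, with $K,L$ as in \eqref{equ KL}.
Then $(L+S)^*(K-S^*)=0$, $LZ\perp KA$, and $SZ\perp S^*A$.
Thus
\[
 0=b\big((L+S)Z,(K-S^*)A\big)=b(SZ,KA)-b(LZ,S^*A).
\]
Since $SZ\perp(I-K)A$ and $(I-L)Z\perp S^*A$, it follows that $b(SZ,A)=b(Z,S^*A)$.
So the subring contains $\sS$, and by Lemma~\ref{lem square-zero} it contains $\sJ_0$.

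Finally, let $C\in\sA$ be arbitrary.
By Lemma~\ref{lem Pedersen}(ii) we may assume that $Z=EZ$ as above.
Since $CE\in\sJ_0$, we conclude from \eqref{equ local} that
\[
 b(CZ,A)=b(CEZ,A)=b(Z,EC^*A)=b(Z,C^*A).\qedhere
\]
\end{proof}

On a von Neumann algebra, the orthogonality condition in the following corollary says that $\mathcal R(\varphi(A))\leqslant\mathcal R(A)$.
The corollary thus extends \cite[Theorem 1.1]{MS}.

\begin{corollary}\label{cor contractive}
Suppose $\sJ$ is essential and $\varphi\colon\sA\to\sA$ is an ortho-additive map such that $B\perp A$ implies $B\perp\varphi(A)$.
Then $\varphi(A)=A\varphi(I)$ for all $A\in\sA$.
\end{corollary}

\begin{proof}
Using the hypothesis twice shows that $\varphi$ is ortho-preserving.
Lemma~\ref{lem balanced}, with $\psi$ the identity map, gives $Z^*A\varphi(I)=Z^*\varphi(A)$ for all $Z\in\sJ_0$.
By density, $\sJ(A\varphi(I)-\varphi(A))=0$.
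\end{proof}

\subsection{The structure theorem}

The construction of $\pi$ below is the usual one for a support homomorphism; compare \cite[Section 3]{GT1}.

\begin{proposition}\label{prop structure}
Suppose $\sA$ is a unital $C^*$-algebra, $\sN$ is a von Neumann algebra, and $\varphi\colon\sA\to\sN$ is ortho-additive and ortho-preserving.
Let $E=\bigvee_{Z\in\sJ_0}\mathcal R(\varphi(Z))$.
Then there is a *-ring homomorphism $\pi\colon\sA\to\sN$ such that $\pi(I)=E$ and
\[
 E\varphi(A)=\pi(A)\varphi(I)\quad\text{for all }A\in\sA.
\]
The remaining part $A\mapsto(I-E)\varphi(A)$ is constant on each coset of $\sJ_0$.
\end{proposition}

\begin{proof}
Let $\sN$ act on $\sH$.
Given $A\in\sA$, choose an integer $n\geqslant\|A\|$ and put $B=(n^2I-A^*A)^{1/2}$.
For $Y,Z\in\sJ_0$, Lemmas~\ref{lem balanced} and~\ref{lem additive} give
\begin{align*}
 \varphi(AY)^*\varphi(AZ)+\varphi(BY)^*\varphi(BZ)
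 &=\varphi(Y)^*\big(\varphi(A^*AZ)+\varphi(B^2Z)\big)\\
 &=n^2\varphi(Y)^*\varphi(Z).
\end{align*}
Hence, for finitely many $Z_j\in\sJ_0$ and $\xi_j\in\sH$,
\[
 \Big\|\sum_j\varphi(AZ_j)\xi_j\Big\|\leqslant n\Big\|\sum_j\varphi(Z_j)\xi_j\Big\|.
\]
So there is a unique bounded operator $\pi(A)$ on $\sH$ with
\[
 \pi(A)(I-E)=0\quad\text{and}\quad\pi(A)\varphi(Z)=\varphi(AZ)\quad\text{for all }Z\in\sJ_0.
\]
By uniqueness, $\pi(A)$ commutes with the unitaries in $\sN'$, so $\pi(A)\in\sN$.
Clearly $\pi(A)=E\pi(A)E$, $\pi(I)=E$, and $\pi$ is multiplicative.
It is additive by Lemma~\ref{lem additive}.
By Lemma~\ref{lem balanced}, $\varphi(Y)^*\pi(A)^*\varphi(Z)=\varphi(Y)^*\pi(A^*)\varphi(Z)$ for $Y,Z\in\sJ_0$, whence $\pi(A)^*=\pi(A^*)$.
The same lemma gives
\[
 \varphi(Z)^*\pi(A)\varphi(I)=\varphi(A^*Z)^*\varphi(I)=\varphi(Z)^*\varphi(A)\quad\text{for all }Z\in\sJ_0.
\]
Therefore $\pi(A)\varphi(I)=E\varphi(A)$.
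The last assertion follows from Lemma~\ref{lem additive}, because $(I-E)\varphi(Z)=0$ for $Z\in\sJ_0$.
\end{proof}

We can now prove Theorem~\ref{main2}, together with the converse of Theorem~\ref{main1}.

\begin{theorem}\label{thm main}
For a unital $C^*$-algebra $\sA$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\sA$ has no projectionless quotient.
\item[(ii)] Every ortho-additive ortho-preserving map $\varphi$ from $\sA$ into a von Neumann algebra $\sN$ has the form $\varphi(A)=\Phi(A)\varphi(I)$, where $\Phi\colon\sA\to\sN$ is the direct sum of a *-homomorphism and a conjugate *-homomorphism.
\item[(iii)] Every continuous ortho-additive ortho-preserving map from $\sA$ into a $C^*$-algebra is additive.
\item[(iv)] Every ortho-additive map from $\sA$ into an abelian group has the form $A\mapsto\alpha(A)+\beta(A^*A)$ with $\alpha$ and $\beta$ additive.
\end{enumerate}
\end{theorem}

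\begin{proof}
Assume (i), so that $\sJ_0=\sA$.
Then (iv) holds by Theorem~\ref{thm additive}.
In Proposition~\ref{prop structure} we have $E\varphi(A)=\varphi(A)$ for all $A$, so (ii) holds with $\Phi=\pi$ by Lemma~\ref{lem ring}.
Since every $C^*$-algebra embeds in a von Neumann algebra, (ii) implies (iii).

If (i) fails, let $q$ be a quotient map from $\sA$ onto a projectionless algebra, and let $\kappa$ be as in Example~\ref{eg projectionless}.
Then $\kappa\circ q$ is continuous, ortho-additive and ortho-preserving.
Its value at $nI$ is $(n+n^3)I$, which cannot equal $n\alpha(I)+n^2\beta(I)$ for all integers $n$.
So (iii) and (iv) both fail.
\end{proof}

\subsection{Ortho-additive ortho-isomorphisms}

\begin{theorem}\label{thm iso}
Suppose $\sA$ and $\sB$ are unital $C^*$-algebras, $\sJ(\sA)$ is essential in $\sA$, and $\varphi\colon\sA\to\sB$ is an ortho-additive ortho-isomorphism.
Then $\varphi(I)$ is invertible and
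\[
 \varphi(A)=\Phi(A)\varphi(I)\quad\text{for all }A\in\sA,
\]
where $\Phi\colon\sA\to\sB$ is the direct sum of a *-isomorphism and a conjugate *-isomorphism.
\end{theorem}

\begin{proof}
Embed $\sB$ unitally in a von Neumann algebra, and let $E$ and $\pi$ be given by Proposition~\ref{prop structure}.
We first observe that
\begin{equation}\label{equ separate}
 B\in\sB\ \text{ and }\ EB=0\quad\Longrightarrow\quad B=0.
\end{equation}
Indeed, write $B=\varphi(A)$.
For every $Z\in\sJ_0$ we have $\varphi(Z)\perp\varphi(A)$, and hence $Z\perp A$.
Thus $\sJ A=0$, so $A=0$ and $B=0$.

Put $T=\varphi(I)$ and $U=\varphi^{-1}(I)$, and define $\Phi\colon\sA\to\sB$ by $\Phi(A)=\varphi(AU)$.
Then
\[
 E\Phi(A)=\pi(A)\pi(U)T=\pi(A)E\varphi(U)=\pi(A).
\]
It follows that
\begin{gather*}
 E\Phi(A+B)=E(\Phi(A)+\Phi(B)),\qquad E\Phi(A)T=E\varphi(A),\\
 E\Phi(A)\Phi(B)=\pi(A)E\Phi(B)=\pi(AB)=E\Phi(AB).
\end{gather*}
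By \eqref{equ separate}, $\Phi$ is a ring homomorphism and $\varphi(A)=\Phi(A)T$.

In particular $\Phi(U)T=I$, so $T^*T$ is invertible.
The element $R=I-T(T^*T)^{-1}T^*$ of $\sB$ is orthogonal to $T$.
Hence $\varphi^{-1}(R)\perp I$, and $R=0$.
Thus $T$ is invertible and $\Phi$ is bijective.

Now $E\sB(I-E)=\pi(\sA)(I-E)=0$.
Since $\sB$ is self-adjoint, $E$ commutes with $\sB$, and therefore
\[
 E\Phi(A)^*=\pi(A)^*=\pi(A^*)=E\Phi(A^*).
\]
By \eqref{equ separate}, $\Phi$ preserves adjoints, and Lemma~\ref{lem ring} finishes the proof.
\end{proof}

\begin{corollary}\label{cor sharp}
Let $\sA$ be a unital $C^*$-algebra.
\begin{enumerate}
\item[(i)] If $\sA$ is prime, then the conclusion of Theorem~\ref{thm iso} holds for all $\sB$ and $\varphi$ if and only if $\sA$ has a nontrivial projection.
\item[(ii)] If $\sA$ has real rank zero, then it holds for all $\sB$ and $\varphi$ if and only if $\sA$ has no nonzero abelian direct summand.
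\end{enumerate}
\end{corollary}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem examples} and Theorem~\ref{thm iso}.
Necessity in (i) is Example~\ref{eg projectionless}.
In (ii), take the map $A\mapsto A|A|$ of \cite[Example 1.3]{MS} on an abelian summand and the identity map on the complementary summand.
This is an ortho-additive ortho-isomorphism that is not additive.
\end{proof}

For UHF algebras, the answer to \cite[Question 1.4]{MS} needs neither injectivity nor preservation in the reverse direction.

\begin{corollary}\label{cor UHF}
Suppose $\sA\neq\mathbb C$ and $\sB$ are UHF algebras, and $\varphi\colon\sA\to\sB$ is a surjective ortho-additive ortho-preserving map.
Then $\varphi(A)=\Phi(A)T$ for all $A\in\sA$, where $T\in\sB$ is invertible and $\Phi$ is either a *-isomorphism or a conjugate *-isomorphism.
\end{corollary}

\begin{proof}
Embed $\sB$ unitally in a von Neumann algebra.
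Since $\sA$ is simple and has a nontrivial projection, Theorem~\ref{thm main} gives $\varphi(A)=\Phi(A)T$, where $T=\varphi(I)$ and $\Phi$ is a *-ring homomorphism.
Choose $U$ with $\varphi(U)=\Phi(U)T=I$.
Then $\Phi(A)=\Phi(A)\Phi(U)T=\varphi(AU)\in\sB$ for all $A$.
So $T$ is left invertible in the finite $C^*$-algebra $\sB$, and hence invertible.
Thus $\Phi$ maps $\sA$ onto $\sB$, and it is injective because $\sA$ is simple.
Since $\sA$ has trivial center, only one of the two summands in Lemma~\ref{lem ring} occurs.
\end{proof}

\begin{remark}
In general the homomorphism in Theorem~\ref{main2} cannot be taken to be an isomorphism, even if $\varphi$ is a linear bijection between factors.
Let $\sM=\sB(\ell^2)$, and choose isometries $V_{jk}$, $1\leqslant j,k\leqslant2$, with $\sum_{j,k}V_{jk}V_{jk}^*=I$.
Put $T=(V_{jk})\in M_2(\sM)$ and
\[
 \varphi\colon\sM\to M_2(\sM),\quad\varphi(A)=\begin{pmatrix}A&0\\0&A\end{pmatrix}T.
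\]
Then $\varphi$ is ortho-preserving, and it is bijective with inverse $(B_{jk})\mapsto\sum_{j,k}B_{jk}V_{jk}^*$.
On the other hand, $T/\sqrt2$ is a non-unitary isometry, so $(2I-TT^*)T=0$ with $2I-TT^*\ne0$.
If $\varphi(A)=\Phi(A)T$ for a ring isomorphism $\Phi$, then $\varphi$ would not be injective.
Hence preservation in both directions cannot be omitted from Theorem~\ref{thm iso}.
\end{remark}

\end{document}
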